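\documentclass[10pt,a4paper]{article}
\usepackage{a4wide,times,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Gnp}{G_{n,p}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cdp}{\chi_{\mathrm{DP}}}
\newcommand{\one}{\mathbf{1}}

\title{Correspondence colouring for dense random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the correspondence chromatic number of the binomial random graph $\Gnp$. For fixed $0<p<1$, Dvo\v{r}\'ak and Yepremyan bounded it by $O(n/\sqrt{\log n})$ and conjectured that its order is $n/\log n$. We prove their conjecture. More precisely, whenever $np\to\infty$ and $p$ is bounded away from $1$, the correspondence chromatic number is at most $2+o(1)$ times the chromatic number.

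For fixed $p$, the upper bound passes to all subgraphs at once: every subgraph of maximum degree $\Delta\ge(\log n)^C$ has correspondence chromatic number $O(\Delta/\log\Delta)$.

We also consider colourings in which conflicts are allowed to form components of order at most $t$. Unlike for ordinary colouring, the number of colours needed stays of order $n/\log n$ even when $t$ is a constant fraction of $n$.
\end{abstract}

\section{Introduction}\label{sec:intro}

For $k$ a positive integer, a {\it $k$-fold cover} of a graph $H$ is a graph $\Gamma$ whose vertices, called {\it colours}, are partitioned into stable $k$-sets $L(v)$, $v\in V(H)$, called {\it lists}. The edges between $L(u)$ and $L(v)$ must form a matching, which is empty unless $uv\in E(H)$. A {\it colouring} chooses one colour from each list, and is {\it proper} if the chosen colours form a stable set of $\Gamma$. The {\it correspondence chromatic number} $\cdp(H)$, introduced by Dvo\v{r}\'ak and Postle~\cite{DvPo18}, is the least $k$ for which every $k$-fold cover of $H$ has a proper colouring.

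Our subject is $\cdp(\Gnp)$, where $\Gnp$ is the graph on $[n]=\{1,\dots,n\}$ in which each pair is an edge independently with probability $p$. An event occurs a.a.s.~if its probability tends to $1$ as $n\to\infty$. We write $q=1-p$ and $b=1/q$, and $\log$ without a subscript is the natural logarithm.

For fixed $p$, Grimmett and McDiarmid~\cite{GrMc75} placed $\chi(\Gnp)$ asymptotically between $n/(2\log_b n)$ and $n/\log_b n$, the upper bound coming from the greedy algorithm. Bollob\'as~\cite{Bol88} showed that the lower bound is the truth, and {\L}uczak~\cite{Luc91} treated sparse random graphs. Kahn proved that the list chromatic number has the same asymptotic value for fixed $p$, cf.~\cite{Alo93}. These arguments give one colour to a large stable set and then remove that colour from play. In a general cover this step is unavailable, since the colours chosen on a stable set may all forbid different colours at a common neighbour.

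Some elementary bounds do survive. Taking $\Gamma$ to be $k$ disjoint copies of $H$ recovers ordinary colouring, and each coloured neighbour forbids at most one colour of a list.

\begin{proposition}\label{prop:basic}
If $H$ is $d$-degenerate, then $\chi(H)\le\cdp(H)\le d+1$.
\end{proposition}

Better upper bounds have come from local sparsity. Bernshteyn~\cite{Ber19}, extending work of Johansson~\cite{Joh96} and Molloy~\cite{Mol19}, proved that triangle-free graphs of maximum degree $\Delta$ have $\cdp\le(1+o(1))\Delta/\log\Delta$; see~\cite{DKPS20} for graphs with sparse neighbourhoods. A recent preprint~\cite{Ope26} gives $O_r(\Delta/\log\Delta)$ for $K_r$-free graphs with $r$ fixed. When $p$ is fixed, however, $\Gnp$ has dense neighbourhoods and cliques of logarithmic order. Here a theorem of Bonamy, Kelly, Nelson and Postle~\cite{BKNP22} yields $O(n\sqrt{\log\log n/\log n})$. The best previous bound known to us is $O(n/\sqrt{\log n})$, due to Dvo\v{r}\'ak and Yepremyan~\cite{DvYe23}, who conjectured that the correct order is $n/\log n$.

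We confirm the conjecture by showing that both Grimmett--McDiarmid bounds hold for correspondence colouring.

\begin{theorem}\label{thm:main}
Suppose $p=p(n)$ is bounded away from $1$ and $np\to\infty$. Then a.a.s.
\[
(1-o(1))\frac{n}{2\log_b np}\le\cdp(\Gnp)\le(1+o(1))\frac{n}{\log_b np}.
\]
In particular, $\cdp(\Gnp)=\Theta(n/\log n)$ a.a.s.~for fixed $0<p<1$.
\end{theorem}

Most of our work goes into the following statement, in which the subgraph, as well as its cover, may be chosen after the random graph is revealed.

\begin{theorem}\label{thm:sub}
Fix $0<p<1$ and $\eps>0$. There is a constant $C$ such that a.a.s., for every $\Delta\ge(\log n)^C$, every subgraph $H$ of $\Gnp$ with maximum degree at most $\Delta$ satisfies
\[
\cdp(H)\le\left\lceil(1+\eps)\frac{\Delta}{p\log_b\Delta}\right\rceil.
\]
\end{theorem}

One step of our proof resembles the first moment argument used by Broutin and Kang~\cite{BrKa14} for vertex subsets that induce only small components. They replace such a structure by a partition, coarsen the partition until it has few possible descriptions, and charge each description for the non-edges it forces between blocks. There are far too many covers to treat in this way. We apply a union bound instead to the obstructions to a single step of a colouring procedure.

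The procedure keeps a weight on each available colour. When a colour $w$ is chosen, its neighbours lose their weight, and we wish to hand that weight to non-neighbours of $w$ that play the same part in $\Gamma$. If this cannot be done, then duality provides a certificate. After coarsening, the certificate becomes a pair of partitions of the vertex set with too few non-edges between certain blocks, and a first moment bound rules it out.

Last, the same count of partitions gives a lower bound for a relaxed parameter. Let $\cdp^t(H)$ be the least $k$ such that every $k$-fold cover $\Gamma$ of $H$ has a colouring that induces in $\Gamma$ only components of order at most $t$. Thus $\cdp^t\le\cdp^1=\cdp$. For ordinary colouring with $p$ fixed, Broutin and Kang~\cite{BrKa14} found a threshold at $t=\Theta(\log n)$, beyond which about $n/t$ colours are needed. For covers there is no such drop.

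\begin{proposition}\label{prop:comp}
Fix $0<p,\tau<1$ and let $g(\tau)=1-\tau^2\lfloor1/\tau\rfloor-(1-\tau\lfloor1/\tau\rfloor)^2$. Then a.a.s., for all $1\le t\le\tau n$,
\[
\cdp^t(\Gnp)\ge(g(\tau)-o(1))\frac{np}{2\log n}.
\]
Hence, by Theorem~\ref{thm:main}, $\cdp^t(\Gnp)=\Theta(n/\log n)$ throughout this range.
\end{proposition}

\paragraph{Further remarks:}
\begin{itemize}
\itemsep0pt
\item[$\star$] We do not close the factor $2$ in Theorem~\ref{thm:main}, and we do not know whether $\cdp(\Gnp)\sim\chi(\Gnp)$. The same factor separates the known bounds for triangle-free graphs.
\item[$\star$] Colouring with weights that evolve as martingales, and finishing with the Local Lemma, is Johansson's method~\cite{Joh96}, cf.~\cite{MoRe02}. What we add is the rule for updating the weights, Proposition~\ref{prop:kernel}.
\item[$\star$] The duality step is modelled on proofs of the dense model theorem by Gowers~\cite{Gow10} and by Reingold, Trevisan, Tulsiani and Vadhan~\cite{RTTV08}, and the coarsening uses Maurey's sampling argument. Greedy extraction of dense spots appears for instance in~\cite{HKPSSS17}.
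\item[$\star$] Random covers, which we use for Proposition~\ref{prop:comp}, were used for lower bounds on $\cdp$ by Bernshteyn~\cite{Ber16}.
\end{itemize}

\paragraph{Plan of the paper.}
Section~\ref{sec:part} contains the first moment estimate over partitions and deduces that weight can be moved from edges to non-edges. Section~\ref{sec:kernel} carries this over to arbitrary covers. We analyse the colouring procedure and prove Theorem~\ref{thm:sub} in Section~\ref{sec:proc}. In Section~\ref{sec:sparse} we let $p$ vary and obtain Theorem~\ref{thm:main}. Section~\ref{sec:comp} treats bounded components.

\section{The number of non-edges across a partition}\label{sec:part}

Until the end of Section~\ref{sec:proc}, $p$ is fixed, $n$ is large and $\ell=\log n$. We regard the edge set $E$ of a graph on $[n]$ as a symmetric subset of $[n]^2$. A {\it rectangle} is a set of the form $S\times T$. For a weight function $\mu$ we write $\mu(S)=\sum_{x\in S}\mu(x)$.

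Call a graph on $[n]$ {\it balanced} if it has the following property. Suppose that
\begin{itemize}
\itemsep0pt
\item $\mu,\nu:[n]\to[0,\ell^{-80}]$ each have total weight at most $\ell$;
\item $\Omega\subseteq[n]^2$ is the complement of a union of rectangles $S_j\times T_j$, with each vertex in at most $\ell^6$ of the $S_j$ and at most $\ell^6$ of the $T_j$; and
\item $A:[n]^2\to\{0,1\}$ is supported on $\Omega\cap E$.
\end{itemize}
Then there is a function $B:[n]^2\to[0,p/q]$, supported on $\Omega\setminus E$, such that
\begin{equation}\label{eq:cut}
\Big|\sum_{u\in S,\,v\in T}\mu(u)\nu(v)(A-B)(u,v)\Big|\le\ell^{-16}\qquad\text{for all }S,T\subseteq[n].
\end{equation}
This is the only property of the random graph that the proof of Theorem~\ref{thm:sub} uses.

\begin{proposition}\label{prop:balanced}
For fixed $0<p<1$, a.a.s.~$\Gnp$ is balanced.
\end{proposition}

\subsection{A first moment bound}

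We describe a partition by giving each vertex the label of its block. The number of labels may far exceed $n$. What matters is that labels are short, and that the rule which selects pairs of blocks is fixed in advance.

\begin{lemma}\label{lem:labels}
For each $n$, fix a finite set $\Lambda$ and a function $\Phi:\Lambda^2\to[0,1]$, and put $\lambda=\log(n|\Lambda|)$. Then a.a.s.~$\Gnp$ satisfies
\[
\Big|\sum_{u,v\in[n]}\mu(u)\nu(v)\,\Phi(f(u),f'(v))\,(\one_E(u,v)-p)\Big|\le6\sqrt{\lambda mM^3}
\]
for all $f,f':[n]\to\Lambda$, all $m,M>0$, and all $\mu,\nu:[n]\to[0,m]$ each of total weight at most $M$.
\end{lemma}

\begin{proof}
First take $\mu=\one_S$ and $\nu=\one_T$, where $|S|=s\ge1$ and $|T|=s'\ge1$. Fix $S$, $T$ and their labels; there are at most $e^{\lambda(s+s')}$ choices. The terms with $u\ne v$ form a linear combination of independent centred edge indicators. Its coefficients lie in $[0,2]$ and add up to at most $ss'$, so their squares add up to at most $2ss'$. By Hoeffding's inequality, it exceeds $\sqrt{2\lambda ss'(s+s')}$ in absolute value with probability at most $2e^{-2\lambda(s+s')}$. The expected number of choices for which this happens is at most $2\sum_{s,s'\ge1}e^{-\lambda(s+s')}=o(1)$. The terms with $u=v$ contribute at most $\min\{s,s'\}$. So a.a.s., for all choices, the whole sum has absolute value at most
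\[
3\sqrt{\lambda}\,\big(s\sqrt{s'}+s'\sqrt{s}\big).
\]

In general, write $\mu=\int_0^m\one_{S_a}\,da$ with $S_a=\{u:\mu(u)>a\}$, and similarly for $\nu$. We have $\int_0^m|S_a|\,da\le M$, and so $\int_0^m\sqrt{|S_a|}\,da\le\sqrt{mM}$ by Cauchy--Schwarz. Integrating the previous bound gives the result.
\end{proof}

\subsection{From edges to non-edges}

\begin{proof}[Proof of Proposition~\ref{prop:balanced}]
Put $r=\lceil\ell^{38}\rceil$. Let $\Lambda$ consist of the pairs $(a,I)$ with $a\in\{-1,0,1\}^r$, $I\subseteq[n^2]$ and $|I|\le\ell^6$, so that $\lambda=O(\ell^{38})$. With $z_+=\max\{z,0\}$, let
\[
\Phi((a,I),(a',I'))=\one_{\{I\cap I'=\emptyset\}}\,(a\cdot a'/r)_+ .
\]
Assume the conclusion of Lemma~\ref{lem:labels} for this $\Phi$.

Given $\mu,\nu,\Omega,A$, write $\langle F,F'\rangle=\sum_{u,v}\mu(u)\nu(v)F(u,v)F'(u,v)$, and let $\mathcal F$ be the convex hull of the functions $\pm\one_{S\times T}$. The functions $B:[n]^2\to[0,p/q]$ supported on $\Omega\setminus E$ also form a compact convex set. By the minimax theorem, it is enough to find, for each $F\in\mathcal F$ separately, such a $B$ with $\langle A-B,F\rangle\le\ell^{-16}$. Let $B$ equal $p/q$ on those pairs of $\Omega\setminus E$ where $F>0$, and $0$ elsewhere. Then
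\begin{equation}\label{eq:dual}
\langle A-B,F\rangle\le\Big\langle\one_{\Omega\cap E}-\frac pq\one_{\Omega\setminus E},\,F_+\Big\rangle=b\,\langle\one_E-p,\,\one_\Omega F_+\rangle.
\end{equation}

We now coarsen $F$. It is the mean of a random signed rectangle. The average $F'$ of $r$ independent samples has $\Exp|F(u,v)-F'(u,v)|\le r^{-1/2}$ for each pair. So some outcome satisfies $\langle1,|F-F'|\rangle\le\ell^2r^{-1/2}\le\ell^{-17}$. For this outcome, $F'(u,v)=a(u)\cdot a'(v)/r$ with $a(u),a'(v)\in\{-1,0,1\}^r$.

At most $n\ell^6\le n^2$ of the rectangles defining $\Omega$ are non-empty, so we may index them within $[n^2]$. Set
\[
f(u)=(a(u),\{j:u\in S_j\})\qquad\text{and}\qquad f'(v)=(a'(v),\{j:v\in T_j\}).
\]
Then $(\one_\Omega F'_+)(u,v)=\Phi(f(u),f'(v))$. Lemma~\ref{lem:labels} with $m=\ell^{-80}$ and $M=\ell$ bounds the right side of~\eqref{eq:dual} by $b(\ell^{-17}+O(\ell^{-19}))\le\ell^{-16}$.
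\end{proof}

\section{Redistributing weight in a cover}\label{sec:kernel}

Let $\Gamma$ be a cover of a subgraph of a balanced graph $G$, and let $X$ be a set of colours. We write $x\sim y$ for adjacency in $\Gamma[X]$, $N(x)$ for neighbourhoods in $\Gamma[X]$, and $A$ for the adjacency matrix of $\Gamma[X]$. Suppose that $\mu:X\to[0,\ell^{-80}]$ satisfies
\[
d(x):=\mu(N(x))\le\ell\qquad\text{for all }x\in X.
\]
Call $S\subseteq X$ {\it thin} if it meets each list at most once and $\mu(S)\le\ell$. Every $N(x)$ is thin.

When $w$ is chosen, we shall multiply the weight of $x$ by roughly $1+R(w,x)$, with $R$ as below. The key property is (iv), which says that this barely disturbs the weighted degree of any given colour.

\begin{proposition}\label{prop:kernel}
There is a function $B:X^2\to[0,p/q]$ such that, with $R=B-A$, the following hold.
\begin{enumerate}
\itemsep0pt
\item[(i)] $B(w,x)=0$ whenever $w\sim x$.
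\item[(ii)] $\sum_w\mu(w)B(w,x)\le d(x)$ for each $x\in X$.
\item[(iii)] For each $w\in X$, the support of $R(w,\cdot)$ is covered by at most $\ell^6+1$ thin sets.
\item[(iv)] $\sum_w\mu(w)\big(\sum_{y\sim x}\mu(y)R(w,y)\big)^2\le\ell^{-2}$ for each $x\in X$.
\end{enumerate}
\end{proposition}

\begin{proof}
We split $A$ into dense spots and a sparse remainder, and compensate only for the former.

\paragraph{Extracting the dense spots.}
Start with $A_0=A$, viewed as a function on ordered pairs. At stage $i=1,2,\dots$, look for non-empty thin sets $S_i,T_i$ such that
\[
\sum_{y\in T_i}\mu(y)A_0(w,y)\ge\ell^{-5}\quad(w\in S_i),\qquad
\sum_{w\in S_i}\mu(w)A_0(w,y)\ge\ell^{-5}\quad(y\in T_i).
\]
If they exist, let $A_i=A_0\one_{S_i\times T_i}$ and subtract $A_i$ from $A_0$. Otherwise stop. At the end $A=A_0+\sum_{i\ge1}A_i$, and the $A_i$ with $i\ge1$ are supported on the pairwise disjoint sets
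\[
\Omega_i=(S_i\times T_i)\setminus\bigcup_{j<i}(S_j\times T_j).
\]
As weighted degrees are at most $\ell$, each colour lies in at most $\ell^6$ of the $S_i$ and at most $\ell^6$ of the $T_i$. For any thin $S,T$, the stopping rule lets us empty $S\times T$ by repeatedly deleting a row or column whose weighted $A_0$-degree in what remains is below $\ell^{-5}$. Therefore
\begin{equation}\label{eq:sparse}
\sum_{w\in S,\,y\in T}\mu(w)\mu(y)A_0(w,y)\le(\mu(S)+\mu(T))\ell^{-5}\le2\ell^{-4}.
\end{equation}

\paragraph{Defining $B$.}
Fix $i\ge1$. Being thin, $S_i$ and $T_i$ can each be identified with a subset of $[n]$. Under this identification $A_i$ is supported on edges of $G$. Apply the definition of a balanced graph to $A_i$, with the weights $\mu|_{S_i}$ and $\mu|_{T_i}$ extended by zero, and with the rectangles $(S_j\cap S_i)\times(T_j\cap T_i)$, $j<i$. After restricting to $S_i\times T_i$, we obtain $B_i:\Omega_i\to[0,p/q]$ that satisfies~\eqref{eq:cut} and vanishes on all pairs lying over edges of $G$. Extend it by zero to $X^2$.

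Whenever a column $y$ has $\sum_w\mu(w)B_i(w,y)>\sum_w\mu(w)A_i(w,y)$, scale that column of $B_i$ down to get equality. By~\eqref{eq:cut} for the set of these columns, this removes total $\mu\otimes\mu$-weight at most $\ell^{-16}$. So afterwards
\begin{equation}\label{eq:cut2}
\Big|\sum_{w\in S,\,y\in T}\mu(w)\mu(y)(B_i-A_i)(w,y)\Big|\le2\ell^{-16}\qquad\text{for all }S,T\subseteq X.
\end{equation}
Let $B=\sum_{i\ge1}B_i$. The supports are disjoint, so $0\le B\le p/q$. Parts (i) and (ii) hold by construction. For (iii), use $N(w)$ together with those $T_i$ for which $w\in S_i$.

\paragraph{Bounding the effect on a neighbourhood.}
Fix $x\in X$, write $\|f\|^2=\sum_w\mu(w)f(w)^2$, and set
\[
f_0(w)=\sum_{y\sim x}\mu(y)A_0(w,y),\qquad f_i(w)=\sum_{y\sim x}\mu(y)(B_i-A_i)(w,y)\quad(i\ge1).
\]
The sum in (iv) is $\|\sum_{i\ge1}f_i-f_0\|^2$. Expanding the square and using~\eqref{eq:sparse},
\[
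\|f_0\|^2\le\sum_{z\sim x}\mu(z)\sum_{w\in N(z),\,y\in N(x)}\mu(w)\mu(y)A_0(w,y)\le2\ell^{-3}.
\]
For $i\ge1$ we have $|f_i|\le b\,\mu(N(x)\cap T_i)$. Applying~\eqref{eq:cut2} to the sets on which $f_i$ is positive and negative gives $\sum_w\mu(w)|f_i(w)|\le4\ell^{-16}$. At each $w$, at most $\ell^6$ of these $f_i$ are non-zero. Hence
\[
\Big\|\sum_{i\ge1}f_i\Big\|^2\le\ell^6\sum_{i\ge1}\|f_i\|^2\le4b\,\ell^{-10}\sum_{i\ge1}\mu(N(x)\cap T_i)\le4b\,\ell^{-3}.
\]
So the sum in (iv) is $O(\ell^{-3})$, which is at most $\ell^{-2}$ for large $n$.
\end{proof}

\section{The colouring procedure: $\Delta\ge(\log n)^C$}\label{sec:proc}

The goal of this section is the following partial colouring lemma.

\begin{lemma}\label{lem:partial}
Fix $0<p<1$ and $\eps>0$. There is a constant $C$ such that the following holds for large $n$. Let $H$ be a subgraph of a balanced graph on $[n]$, with maximum degree at most $\Delta$, where $\ell^C\le\Delta\le n$. Let $\Gamma$ be a $k$-fold cover of $H$, where $k=\lceil(1+\eps)\Delta/(p\log_b\Delta)\rceil$. Then there are a set $U\subseteq V(H)$, a proper colouring of $V(H)\setminus U$, and non-negative weights $\mu$ supported on $\bigcup_{v\in U}L(v)$, such that
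\begin{enumerate}
\itemsep0pt
\item[(i)] $\mu(L(v))\ge1/2$ for each $v\in U$; and
\item[(ii)] if $\mu(x)>0$, then $x$ is adjacent to no chosen colour and $\mu(N_\Gamma(x))\le1/50$.
\end{enumerate}
\end{lemma}

Before proving it, we deduce the theorem. We use the Local Lemma in the following form, cf.~\cite{MoRe02}. Suppose that each of finitely many events has probability below $1/2$, and is mutually independent of all the others outside a collection of total probability at most $1/4$. Then with positive probability none of them occurs.

\begin{proof}[Proof of Theorem~\ref{thm:sub}]
By Proposition~\ref{prop:balanced} we may assume that $\Gnp$ is balanced, and by monotonicity that $\Delta\le n$. Given a $k$-fold cover of $H$, apply Lemma~\ref{lem:partial}. Independently for each $v\in U$, choose $x\in L(v)$ with probability $\mu(x)/\mu(L(v))\le2\mu(x)$. For each edge of $\Gamma$ between colours of positive weight, consider the event that both its ends are chosen. The events that involve a given $v$ have total probability at most $1/25$, and each event involves two vertices. By the Local Lemma, some outcome completes the proper colouring.
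\end{proof}

We shall need Freedman's inequality~\cite{Fre75}. If a martingale starts at $0$, has increments of absolute value at most $a$, and has total conditional variance at most $V$, then its absolute value ever reaches $z$ with probability at most $2\exp(-z^2/(2V+2az))$.

The constant in Theorem~\ref{thm:sub} comes from the next calculation, which is carried out in the appendix. For $0<\alpha<1$, let
\[
\kappa=\frac{\log b}{p}\qquad\text{and}\qquad\kappa_\alpha=\frac{b^\alpha-1}{\alpha p}.
\]
Then $\kappa_\alpha\ge\kappa\ge1$, and $\kappa_\alpha\to\kappa$ as $\alpha\downarrow0$.

\begin{lemma}\label{lem:moment}
Let $\rho$ be a random variable with values in $\{-1\}\cup[0,p/q]$, such that $\Exp\rho\le0$ and $\theta:=\mathbb P(\rho=-1)\le1/2$. Then $Y=(1+\rho)/\Exp(1+\rho)$ satisfies $\Exp Y^{1+\alpha}\le\exp(\alpha\kappa_\alpha\theta+2\theta^2)$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:partial}]
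Choose constants $\alpha\in(0,1)$ and $\beta\in(1/2,1)$ such that
\[
\delta:=1-\frac{\kappa_\alpha}{\beta(1+\eps)\kappa}>0.
\]
Implied constants below depend only on $p$ and $\eps$. Let $\eta=1/100$, $h=n^{-2}$ and $i_*=\lceil2h^{-1}\log(100\ell)\rceil$. Define a target degree and a weight cap by
\[
D_i=(1-\beta h)^i\,\frac{\Delta}{k},\qquad m_0=\frac{\ell}{k},\qquad m_{i+1}=m_i\exp(h\kappa_\alpha(D_i+1)).
\]
Then $D_0\le\log\Delta/((1+\eps)\kappa)\le\ell-1$ and $D_{i_*}\le\eta$. If $C$ is large enough, then for all $i\le i_*$
\begin{equation}\label{eq:cap}
m_i\le\frac\ell k\exp\Big(\frac{\kappa_\alpha D_0}{\beta}+\kappa_\alpha hi_*\Big)\le\ell^{O(1)}\Delta^{-\delta}\le\ell^{-80}.
\end{equation}

\paragraph{The procedure.}
At time $i$ we have a proper partial colouring and a set $X$ of {\it active} colours, all in lists of uncoloured vertices. Each $x\in X$ has a weight $\mu(x)>0$ and an error term $\xi(x)\in\mathbb R$. Inactive colours have weight $0$. In the notation of Section~\ref{sec:kernel}, we maintain for every $x\in X$ that
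\begin{enumerate}
\itemsep0pt
\item[(a)] $x$ is adjacent to no chosen colour;
\item[(b)] $\varphi(x):=(\xi(x)/\eta)^2+(\mu(x)/m_i)^\alpha\le1$; and
\item[(c)] $d(x)\le D_i+\xi(x)$.
\end{enumerate}
At time $0$ all colours are active, with $\mu=1/k$ and $\xi=0$, so (a)--(c) hold. We abort if at any time $i\le i_*$ some uncoloured $v$ has $\mu(L(v))\notin[\beta,2]$.

Suppose that $i<i_*$ and we have not aborted. By (b), (c) and~\eqref{eq:cap}, each $x\in X$ has $\mu(x)\le\ell^{-80}$ and $d(x)\le D_i+\eta\le\ell$. So Proposition~\ref{prop:kernel} provides $R$. Select at most one active colour $w$, each with probability $h\mu(w)$, and use it to colour its vertex. Write $L_w$ for the list that contains $w$. If nothing is selected, put $R(w,\cdot)=0$ and $L_w=\emptyset$. Expectations below refer to this selection, conditional on the past.

For $x\in X$, define
\begin{gather*}
Y(x)=\frac{1+R(w,x)}{\Exp(1+R(w,x))},\qquad
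d^*(x)=\sum_{y\in N(x)\setminus L_w}\mu(y)Y(y),\qquad
\zeta(x)=d^*(x)-\Exp d^*(x),\\
\mu'(x)=\mu(x)Y(x),\qquad\xi'(x)=(1-\beta h)\xi(x)+\zeta(x),\qquad
\varphi'(x)=\Big(\frac{\xi'(x)}\eta\Big)^2+\Big(\frac{\mu'(x)}{m_{i+1}}\Big)^\alpha.
\end{gather*}
Deactivate $x$ if $x\in L_w$, if $\mu'(x)=0$, or if $\varphi'(x)>1$. Every other $x\in X$ takes the values $\mu'(x)$ and $\xi'(x)$ at time $i+1$.

Property (a) persists because $R(w,x)=-1$ when $x\sim w$, and (b) persists by construction. For (c), Proposition~\ref{prop:kernel}(ii) gives $\Exp R(w,y)\le0$. Lists are stable, so $Y(y)\ge1$ whenever $y\in L_w$, an event of probability at least $\beta h$. As $\Exp Y(y)=1$, we get $\Exp d^*(x)\le(1-\beta h)d(x)$. The new weighted degree of $x$ is therefore at most
\[
d^*(x)\le(1-\beta h)(D_i+\xi(x))+\zeta(x)=D_{i+1}+\xi'(x).
\]

If we never abort, then at time $i_*$ every active colour has $d(x)\le2\eta=1/50$, and the lemma follows. It remains to show that aborting is unlikely.

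\paragraph{Bounding a single step.}
By Proposition~\ref{prop:kernel}(ii), $\Exp|R(w,x)|\le2hd(x)\le2h\ell$. Hence
\begin{equation}\label{eq:Y}
Y(x)=1+R(w,x)+O(h\ell),\qquad0\le Y(x)\le2b,\qquad\Exp(Y(x)-1)^2=O(h\ell).
\end{equation}
Let $J(x)=\sum_{y\in N(x)\cap L_w}\mu(y)Y(y)$. This sum has at most one term, so $J(x)\le2b\ell^{-80}$. Each $y$ lies in $L_w$ with probability at most $2h$, so $\Exp J(x)=O(h\ell)$. Now
\begin{equation}\label{eq:d}
d^*(x)-d(x)=\sum_{y\sim x}\mu(y)R(w,y)-J(x)+O(h\ell^2).
\end{equation}
In particular $\Exp|d^*(x)-d(x)|=O(h\ell^2)$ and $|\zeta(x)|=O(\ell)$. Moreover, Proposition~\ref{prop:kernel}(iv) gives
\begin{equation}\label{eq:zeta}
\Exp\zeta(x)^2\le\Exp(d^*(x)-d(x))^2=O(h\ell^{-2}).
\end{equation}

\paragraph{Bounding the drift.}
Let $P(x)=\mu(x)(1-\varphi(x))$ and $P'(x)=\mu'(x)(1-\varphi'(x))$. We estimate the three terms of $\Exp P'(x)$ in turn. First, $\Exp\mu'(x)=\mu(x)$.

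Second, apply Lemma~\ref{lem:moment} to $\rho=R(w,x)$, for which $\theta=hd(x)\le h(D_i+\eta)$. It gives $\Exp Y(x)^{1+\alpha}\le(m_{i+1}/m_i)^\alpha$ for large $n$, and so
\[
\Exp\big[\mu'(x)(\mu'(x)/m_{i+1})^\alpha\big]\le\mu(x)(\mu(x)/m_i)^\alpha.
\]

Third, we have $\Exp\zeta(x)=0$ and $|\xi(x)|\le\eta$. By Cauchy--Schwarz, \eqref{eq:Y} and~\eqref{eq:zeta},
\[
\Exp\big[Y(x)\xi'(x)^2\big]\le\xi(x)^2+2\eta\,\big|\Exp[(Y(x)-1)\zeta(x)]\big|+2b\,\Exp\zeta(x)^2\le\xi(x)^2+O(h\ell^{-1/2}).
\]
Altogether,
\begin{equation}\label{eq:drift}
\Exp P'(x)\ge P(x)-O(h\ell^{-1/2})\mu(x).
\end{equation}

\paragraph{Bounding the fluctuations.}
Fix a vertex $v$. For each step $i$ that is performed and begins with $v$ uncoloured, let
\[
\sigma_i=\sum_{x\in L(v)\cap X}(\mu'(x)-\mu(x)),\qquad\sigma_i'=\sum_{x\in L(v)\cap X}(P'(x)-P(x)).
\]
For all other $i<i_*$, let $\sigma_i=\sigma_i'=0$. From (b), the bound $|\zeta(x)|=O(\ell)$, and the inequality $|z^\alpha-1|\le|z-1|$ for $z\ge0$, both $|\mu'(x)-\mu(x)|$ and $|P'(x)-P(x)|$ are at most
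\[
O(\ell)\,\mu(x)\big(|Y(x)-1|+|\zeta(x)|+h\big).
\]
So by~\eqref{eq:Y} and~\eqref{eq:d}, both $|\sigma_i|$ and $|\sigma_i'|$ are at most $O(\ell)(Z+h\ell^2)$, where
\[
Z=\sum_{x\in L(v)\cap X}\mu(x)\Big(|R(w,x)|+\sum_{y\sim x}\mu(y)|R(w,y)|+J(x)\Big).
\]
The single-step estimates give $\Exp Z=O(h\ell^2)$. Every colour has at most one neighbour in $L(v)$, so Proposition~\ref{prop:kernel}(iii) also gives the deterministic bound
\[
Z\le\ell^{-80}\Big(\sum_{x\in L(v)\cap X}|R(w,x)|+\sum_{y\in X}\mu(y)|R(w,y)|+2b\,\mu(L_w)\Big)=O(\ell^{-73}).
\]
Thus $|\sigma_i|$ and $|\sigma'_i|$ are always $O(\ell^{-72})$, and have conditional mean $O(h\ell^3)$. Since $hi_*=O(\log\ell)$, the martingales with increments $\sigma_i-\Exp\sigma_i$ and $\sigma_i'-\Exp\sigma_i'$ have total conditional variance $O(\ell^{-68})$. By Freedman's inequality and a union bound over $v$, all these martingales stay within $(1-\beta)/2$ of zero with probability at least $1-4n\exp(-\Omega(\ell^{68}))>0$.

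Suppose that they do, and that $v$ is uncoloured at time $j$. Deactivation cannot increase $\mu(L(v))$, and $\Exp\sigma_i=0$, so $\mu(L(v))\le1+\sum_{i<j}\sigma_i\le2$. In the other direction, every colour of $L(v)$ deactivated so far had $P'(x)\le0$ at that moment. Hence, by~\eqref{eq:drift},
\[
\mu(L(v))\ge\sum_{x\in L(v)\cap X}P(x)\ge1-\ell^{-\alpha}+\sum_{i<j}\sigma_i'\ge1-\ell^{-\alpha}-O(\ell^{-1/2}\log\ell)-\frac{1-\beta}2\ge\beta .
\]
So the procedure never aborts.
\end{proof}

\section{Sparse random graphs}\label{sec:sparse}

A sparse random graph can be viewed as a subgraph of a dense one, so Theorem~\ref{thm:sub} already covers most values of $p$. For the rest we use Bernshteyn's theorem~\cite{Ber19}: for every $\eps>0$ and all large enough $\Delta$, a triangle-free graph of maximum degree at most $\Delta$ has $\cdp\le(1+\eps)\Delta/\log\Delta$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
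The lower bound follows from Proposition~\ref{prop:basic} and the fact that a.a.s.~all stable sets of $\Gnp$ have order at most $(2+o(1))\log_b np$, cf.~\cite{JLR00}.

Write $d=np$ and $\kappa(p)=-p^{-1}\log(1-p)$. With $\kappa(0)=1$, this function is continuous on $[0,1)$, and the claimed upper bound is $(\kappa(p)+o(1))d/\log d$. By passing to subsequences, we may assume that $p\to p_*<1$, and that either $d\ge n^{1/7}$ always or $d<n^{1/7}$ always.

In the first case, the maximum degree is a.a.s.~$(1+o(1))d$. For any fixed $p'\in(p_*,1)$, we can couple $\Gnp\subseteq G_{n,p'}$ for large $n$ and apply Theorem~\ref{thm:sub} to $G_{n,p'}$. Letting $\eps\downarrow0$ and $p'\downarrow p_*$ gives the bound.

In the second case $\kappa(p)\to1$. Fix $\eps>0$. A.a.s.~every set of $s$ vertices with $1\le s\le n/d^3$ spans fewer than $2s$ edges, since the expected number of exceptions is at most
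\[
\sum_{1\le s\le n/d^3}\Big(\frac{en}{s}\Big)^s\Big(\frac{esd}{4n}\Big)^{2s}\le\sum_{s\ge1}\Big(\frac{e^3}{16d}\Big)^s=o(1).
\]
Let $W_0$ be the set of vertices that lie in a triangle or have degree above $(1+\eps)d$. Then $\Exp|W_0|\le d^3+ne^{-\Omega(d)}=o(n/d^3)$, so a.a.s.~$|W_0|\le n/(2d^3)$. Starting from $W=W_0$, repeatedly add to $W$ a vertex with at least four neighbours in $W$. We end with $|W|\le2|W_0|$, as otherwise some $2|W_0|$ vertices would span at least $4|W_0|$ edges.

Thus $W$ induces a $3$-degenerate graph, and every other vertex has at most three neighbours in $W$. Colouring $W$ first shows that $\cdp(\Gnp)\le\cdp(\Gnp-W)+3$. The graph $\Gnp-W$ is triangle-free and has maximum degree at most $(1+\eps)d$. Bernshteyn's theorem now gives the bound, as $\eps$ was arbitrary.
\end{proof}

\section{Bounded components in covers}\label{sec:comp}

Here we use the grouping of components and the optimisation over block sizes from~\cite{BrKa14} directly, with the conflicts of a random cover in place of the edges of a random graph.

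\begin{proof}[Proof of Proposition~\ref{prop:comp}]
Let $r=\lceil2/\tau\rceil+1$. Call a partition of $[n]$ {\it coarse} if it has at most $r$ blocks, each of order at most $\tau n$. By convexity, the sum of the squared block orders is at most its value for $\lfloor1/\tau\rfloor$ blocks of order $\tau n$ and one remainder. So at least $g(\tau)n^2/2$ pairs lie across the blocks, where $g(\tau)\ge1-\tau>0$. Apply Lemma~\ref{lem:labels} with $\Lambda=[r]$, $\Phi(a,a')=\one_{\{a\ne a'\}}$ and unit weights. It shows that a.a.s.~every coarse partition is crossed by at least $(g(\tau)-o(1))pn^2/2$ edges of $\Gnp$.

Fix such a graph. Form a $k$-fold cover by placing an independent, uniformly random perfect matching over each edge. For a given colouring, call an edge a {\it conflict} if the colours of its ends are adjacent in the cover. Each edge is a conflict independently with probability $1/k$.

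Suppose that the conflicts form components of order at most $\tau n$. Starting from these components, merge two blocks whenever their union has order at most $\tau n$. At the end at most one block has order at most $\tau n/2$. We thus obtain a coarse partition that no conflict crosses. The expected number of such pairs of a colouring and a partition is at most
\[
k^nr^n\exp\Big(-(g(\tau)-o(1))\frac{pn^2}{2k}\Big).
\]
For any fixed $0<\eps<1$, this tends to $0$ when $k\le(1-\eps)g(\tau)np/(2\log n)$. So there is a $k$-fold cover in which every colouring induces a component of order greater than $\tau n$.
\end{proof}

\appendix

\section{Proof of an auxiliary estimate}

\begin{proof}[Proof of Lemma~\ref{lem:moment}]
Let $s=\Exp\rho_+$ and $c=\theta-s=-\Exp\rho$, so that $0\le c\le\theta\le1/2$. Since $1+p/q=b$, convexity gives for $0\le z\le p/q$ that
\[
(1+z)^{1+\alpha}-1\le\frac qp\,(b^{1+\alpha}-1)\,z=(1+\alpha\kappa_\alpha)z.
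\]
Hence
\[
\Exp(1+\rho)^{1+\alpha}\le1-\theta+(1+\alpha\kappa_\alpha)s\le\exp(-c+\alpha\kappa_\alpha s).
\]
Also $\Exp(1+\rho)=1-c\ge\exp(-c-c^2)$. As $\kappa_\alpha\ge1$ and $c+s=\theta$, we conclude that
\[
\log\Exp Y^{1+\alpha}\le\alpha c+\alpha\kappa_\alpha s+(1+\alpha)c^2\le\alpha\kappa_\alpha\theta+2\theta^2.\qedhere
\]
\end{proof}

\end{document}
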